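\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{latexsym}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bT}{{\bf T}}
\newcommand{\la}{{\Lambda}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\trel}{t_{\rm rel}}
\def\endpf{\hfill$\Box$\medskip}
\def\endrem{\hfill$\diamond$\medskip}

\begin{document}

\title{The number of blocks in the spatial $\la$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of blocks of the spatial $\la$-coalescent with a transitive, doubly stochastic migration kernel on a finite or infinite space. The density of blocks at time $t$ is close to $2G(t)/t$, where $G$ is a truncated Green function, whenever $G$ varies slowly at scale $t$ and the initial collapse is over. The error bound has absolute constants, and slow variation is necessary. No transience, reversibility, unimodularity or moment assumption is made. On tori in $d\geq3$ dimensions, Limic and Sturm (2006) approximated the last $O(1)$ blocks by the Kingman coalescent. We extend the approximation, uniformly, to any number of blocks of smaller order than the volume. The density formula also covers instantaneously coalescing random walks, where it removes the transience and unimodularity hypotheses from the results of Hermon et al.~(2022) on transitive graphs.
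\end{abstract}

\emph{AMS 2020 Subject Classification.} Primary 60J90, 60K35

\emph{Key words and phrases.} $\la$-coalescent, structured coalescent, coalescing random walks, transitive graphs, mean field limit

\section{Introduction}

The {\em $\la$-coalescent} of Pitman \cite{P99} and Sagitov \cite{S99} is a partition-valued Markov process in which several blocks can merge at once. It is parametrized by a finite nonzero measure $\la$ on $[0,1]$. When $b$ blocks are present, any given $k\geq 2$ of them merge at rate
\[
\lambda_{b,k}:=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,d\la(x).
\]
A unit mass at $0$ gives the Kingman coalescent \cite{K82}. We write
\[
\lambda:=\la([0,1]),\qquad \gamma_b:=\sum_{k=2}^b\binom bk(k-1)\lambda_{b,k}.
\]
Schweinsberg \cite{S00} proved that, if $\la$ has no atom at $1$, the coalescent comes down from infinity exactly when $\sum_b1/\gamma_b<\infty$.

In the {\em spatial $\la$-coalescent} of Limic and Sturm \cite{LS}, blocks occupy the sites of a set $V$. Each block jumps at rate $1$ according to a kernel $p$, and the blocks sharing a site merge at the above rates. Throughout, $V$ is finite or countable, and we assume that
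\begin{itemize}
\item[(i)] the permutations of $V$ that preserve $p$ act transitively,
\item[(ii)] $\sum_xp(x,y)=1$ for all $y$.
\end{itemize}
For finite $V$, (ii) follows from (i). Both hold for any random walk on a countable group, and for simple random walk on any locally finite vertex-transitive graph. We start with $n$ blocks at each site, where $1\leq n\leq\infty$. We let $\#\Pi(t)$ be the number of blocks at time $t$, and $\rho(t)$ their mean number per site.

Limic and Sturm \cite[Theorem 19]{LS} considered tori of volume $v\to\infty$ in $d\geq3$ dimensions, with $n=\infty$, $\sum_b1/\gamma_b<\infty$, and steps having $d+2$ moments. They showed that $(\#\Pi(tv))_{t\geq a}$ converges, for each $a>0$, to the block count of a Kingman coalescent. This built on Cox \cite{C89} and Greven et al.~\cite{GLW}. Heuer and Sturm \cite{HS} later treated finite samples on two-dimensional tori, and Angel et al.~\cite{ABL} studied coalescents started from one site of an infinite graph. The limit theorems on tori describe boundedly many blocks. They leave out the times $1\ll t\ll v$, during which the block count passes through all orders between $v$ and $1$.

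More is known about such times for walks that coalesce instantly on meeting. Bramson and Griffeath \cite{BG} found the asymptotic density on $\bZ^d$, using work of Sawyer \cite{Saw}. Van den Berg and Kesten \cite{BK00,BK02} introduced an approximate differential equation, which also handles a model of random coalescence on $\bZ^d$, for $d\geq 6$, or for $d\geq3$ with bounded occupation numbers. Lukins et al.~\cite{LTZ} adapted their method to $\bZ^2$, and Yu \cite{Yu} to a class of symmetric heavy-tailed walks on $\bZ$.

The closest earlier work is that of Hermon, Li, Yao and Zhang \cite{HLYZ}, also on instant coalescence. For finite symmetric transitive chains with mean meeting time $\theta$ and relaxation time $\trel$, they proved $E\#\Pi(t)\sim2\theta/t$ for $\trel\ll t\ll\theta$, under the transience-like condition $\theta=O(|V|)$. A stronger transience condition allowed them to reach all $1\ll t\ll\theta$. They also found the asymptotic density on infinite transitive graphs that are transient and unimodular.

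Our main goal is a single estimate that needs none of these conditions and holds for every $\la$. Fix a site $o$, let $p_t=e^{t(p-I)}$, and put
\begin{equation}\label{EG}
q_t:=\sum_xp_t(x,o)^2,\qquad G(t):=\frac1\lambda+\int_0^tq_s\,ds,\qquad T:=\sum_{b=2}^{n+1}\frac1{\gamma_b}.
\end{equation}
For symmetric $p$ we have $q_t=p_{2t}(o,o)$. The failure of slow variation of $G$ is measured by
\begin{equation}\label{Edelta}
\delta(t):=1-\int_0^1\frac{G(rt)}{G(t)}\,dr=\frac1{tG(t)}\int_0^tsq_s\,ds.
\end{equation}
Set $\eps(t):=\delta(t)+T/t$. Theorem \ref{Tmain} states that, as soon as $\eps(t)$ is below an absolute constant,
\begin{equation}\label{Eintro}
\left|\frac{t\rho(t)}{2G(t)}-1\right|\leq C\,\eps(t)^{1/28},
\end{equation}
with $C$ independent of $V$, $p$, $\la$, $n$ and $t$. It also gives a law of large numbers for the block count. We have not tried to optimize the exponent, and for the particular walks of \cite{LTZ,Yu} those papers have finer error terms.

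Section \ref{FEW} contains the estimates on small samples. In Section \ref{POI} we compare the coalescent with one started from a Poisson configuration, and bound the variance of the latter. The variance bound, Lemma \ref{Lvar}, uses neither the geometry of $V$ nor negative correlation, which multiple mergers can destroy.

In Section \ref{UNI} we prove (\ref{Eintro}), and show in Corollary \ref{Ciff} that smallness of $\delta$ is necessary. As one application we obtain the asymptotic density on every infinite transitive graph of superlinear growth.

Section \ref{ASY} returns to finite spaces. Corollary \ref{Crev} proves the law $2\theta/t$ without the condition $\theta=O(|V|)$. Theorem \ref{TKing} identifies the transitive kernels that have a Kingman limit. Theorem \ref{Ttori} strengthens the theorem of Limic and Sturm by removing both the cutoff $t\geq a$ and the moment assumption.

\section{Coalescence in small samples}
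\label{FEW}

We call the initial blocks {\em particles}, and write $X_i(t)$ for the position of the block containing particle $i$. With finitely many particles the coalescent is a Markov chain with bounded rates. Its restriction to a subset of the particles is again a spatial $\la$-coalescent; see \cite[Theorem 1]{LS} and the remarks after it. This {\em consistency} defines the process for countably many particles. The Markov property at fixed times is inherited from the finite restrictions.

Let $\eta_t(x)$ be the number of blocks at $x$, and $\eta_t(A)=\sum_{x\in A}\eta_t(x)$. Adding a particle $i$ raises $\eta_t$ by one at $X_i(t)$ if $i$ is still a singleton at time $t$, and otherwise leaves $\eta_t$ unchanged. Moreover, $\eta_t$ is the increasing limit of the counts for finite sets of particles. Since $p_t$ is doubly stochastic, $\rho$ is nonincreasing. For the same reason $p_t$ is a contraction on $\ell^2(V)$, so $q$ is nonincreasing, with $q_0=1$.

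For $k$ particles and ${\bf x}\in V^k$, define
\[
g_k(t;{\bf x}):=\sum_{{\bf y}\in V^k}P_{\bf y}[\mbox{no merger by time }t,\ X_i(t)=x_i\mbox{ for all }i].
\]
Transposing the generator of the chain killed at the first merger gives
\[
g_k(t;{\bf x})=E^*_{\bf x}\exp\Big(-\int_0^tc({\bf X}(s))\,ds\Big).
\]
Here $c$ is the total merger rate, and under $E^*$ the coordinates are independent walks with kernel $p^*(x,y)=p(y,x)$. Put
\[
\alpha(t):=\lambda g_2(t;o,o),\qquad R(t):=\int_0^t\alpha(s)\,ds.
\]
Then $\alpha$ is positive and nonincreasing, so $R$ is increasing and concave. As $c\geq\lambda$ when two particles share a site, we have
\begin{equation}\label{Eg}
g_k\leq1,\qquad\lambda g_k(t;{\bf x})\leq\alpha(t)\quad\mbox{if $x_i=x_j$ for some $i\neq j$}.
\end{equation}

Let $L_t$ be the time that two independent walks spend together during $[0,t]$. Then
\begin{equation}\label{Elast}
1-e^{-\lambda L_t}=\int_0^t\lambda1_{\{X_1(s)=X_2(s)\}}e^{-\lambda(L_t-L_s)}\,ds.
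\end{equation}
Applying $E^*_{o,o}$ yields the renewal equation
\begin{equation}\label{Erenew}
\frac{\alpha(t)}\lambda+\int_0^tq_s\,\alpha(t-s)\,ds=1.
\end{equation}

\begin{Lemma}\label{LG}
Fix $t>0$ and write $G=G(t)$, $\delta=\delta(t)$.
\begin{itemize}
\item[(i)] For $0<s\leq t$ we have $q_s\leq2\delta tG/s^2$. Also $G/t\leq8\eps(t)$, and if $V$ is finite then $t/(|V|G)\leq2\delta$.
\item[(ii)] For $h\leq t$ we have $R(h)\geq h/G$. If also $h\geq2\delta t$, then
\[
R(h)\leq(h+2\delta t)/G\leq2h/G.
\]
\end{itemize}
\end{Lemma}
{\em Proof.}
(i) The first bound follows from (\ref{Edelta}) and the monotonicity of $q$, and the third from $q\geq1/|V|$. For the second, let $J=\int_0^tq_s\,ds$. If $J\leq G/2$, then $G\leq2/\lambda\leq2T$, because $\gamma_2=\lambda$. Otherwise, $s\geq\int_0^sq_r\,dr$ gives $\delta tG\geq J^2/2\geq G^2/8$.

(ii) Integrating (\ref{Erenew}) gives $h=R(h)/\lambda+\int_0^hq_sR(h-s)\,ds$. Since $(1-s/h)R(h)\leq R(h-s)\leq R(h)$,
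\[
R(h)G\geq h\geq R(h)\Big(\frac1\lambda+\int_0^t\big(1-\tfrac sh\big)q_s\,ds\Big)=R(h)G\Big(1-\frac{\delta t}h\Big).
\]
Now use $(1-x)^{-1}\leq1+2x$ on $[0,1/2]$.
\endpf

Let $H_h(x_1,\ldots,x_k)$ be the probability that $k$ particles started at $x_1,\ldots,x_k$ form, at time $h$, a single block located at $o$.

\begin{Lemma}\label{Lfew}
\begin{itemize}
\item[(i)] We have $\sum_{x,y}H_h(x,y)=R(h)$. There are numbers $\alpha(r,z)\geq0$, with $\sum_z\alpha(r,z)=\alpha(r)$ for almost every $r$, such that
\begin{equation}\label{EH}
H_h(x,y)=\int_0^h\sum_zp_s(x,z)p_s(y,z)\,\alpha(h-s,z)\,ds.
\end{equation}
\item[(ii)] We have $\sum_{x,y,z}H_h(x,y,z)\leq3R(h)^2+R(h)$.
\item[(iii)] Let $v=|V|<\infty$, and start $k$ particles at independent uniform sites. A given pair has merged by time $h$ with probability $F(h):=R(h)/v$. The probability that at most $k-2$ blocks remain at time $h$ is at most $k^4(F(h)^2+F(h)/v)$.
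\end{itemize}
\end{Lemma}
{\em Proof.}
(i) Decomposing at the time and place of the merger,
\[
\sum_{x,y}H_h(x,y)=\int_0^h\sum_z\lambda g_2(s;z,z)\,p_{h-s}(z,o)\,ds=R(h).
\]
Next, build the pair from two independent $p$-walks, letting the merged block follow the first. Then $H_h(x,y)=E_{x,y}[1-e^{-\lambda L_h};X_1(h)=o]$. By (\ref{Elast}), formula (\ref{EH}) holds with $\alpha(r,z)=\lambda E_{z,z}[e^{-\lambda L_r};X_1(r)=o]$. Summing it over $x,y$ gives $\int_0^h\sum_z\alpha(r,z)\,dr=R(h)$ for every $h$.

(ii) Decompose at the first merger and use (\ref{Eg}). A specified merger has rate at most $\lambda$. Each of the three binary mergers therefore contributes at most $\int_0^h\alpha(s)\sum_{x,y}H_{h-s}(x,y)\,ds\leq R(h)^2$. The triple merger contributes at most $\int_0^h\alpha(s)\sum_xp_{h-s}(x,o)\,ds=R(h)$.

(iii) The first claim follows from (i) by summing over the final site. By (\ref{Eg}), the probability that the first merger occurs in $ds$, joins exactly a given pair, and leaves the $k-1$ blocks at given sites is at most $v^{-k}\alpha(s)\,ds$. Summed over these sites, the probability of another merger within time $h$ is at most $v^{k-1}\binom{k-1}2F(h)$. This case contributes at most $\binom k2\binom{k-1}2F(h)^2$. A given triple shares a site in $v^{k-2}$ configurations. So it takes part in a first merger before time $h$ with probability at most $v^{-2}R(h)=F(h)/v$.
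\endpf

\section{Comparison with Poisson configurations}
\label{POI}

For $u>0$, let $\eta^u_t$ be the block counts of the coalescent started from independent Poisson($u$) numbers of particles at the sites. Its density $\rho_u(t):=E\eta^u_t(o)$ is nonincreasing in $t$.

Distinct blocks contain particles that have not merged with one another. By consistency and the Mecke formula \cite[Chapter 4]{LP}, the mean number of ordered $k$-tuples of distinct blocks at $x_1,\ldots,x_k$ at time $t$ is thus at most $u^kg_k(t;{\bf x})\leq u^k$. In particular,
\begin{equation}\label{Epair}
\lambda E[\eta_t^u(z)(\eta_t^u(z)-1)]\leq u^2\alpha(t).
\end{equation}
We will also use the smoothed pair density
\[
m_t(s):=\sum_{x,y}E\big[\eta^u_t(x)(\eta^u_t(y)-1_{\{x=y\}})\big]\,p_s(x,o)p_s(y,o)\in[0,u^2].
\]

\begin{Lemma}\label{Lstep}
For all $t,h\geq0$,
\[
0\leq\rho_u(t+h)-\rho_u(t)+\frac12\int_0^h\alpha(h-s)\,m_t(s)\,ds\leq\frac{u^3}6\big(3R(h)^2+R(h)\big).
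\]
\end{Lemma}
{\em Proof.}
Regard the blocks at time $t$ as particles. For a block at time $t+h$ made of $j\geq 1$ of them, we have $0\leq1-j+\binom j2\leq\binom j3$. Sum this over the blocks at $o$ and take expectations. The terms $1$ and $j$ give $\rho_u(t+h)$ and $\rho_u(t)$. The term $\binom j2$ gives the integral term, by (\ref{EH}) and because $m_t(s)$ does not depend on the choice of $o$. The term $\binom j3$ is bounded using Lemma \ref{Lfew}(ii) and the bound $u^3$ on triples.
\endpf

The next lemma transfers information from $\rho_u$ to $\rho$. Its upper bound is a refinement of the subadditivity in \cite[Lemma 15]{LS}.

\begin{Lemma}\label{Lcomp}
\begin{itemize}
\item[(i)] There is a coupling in which $\eta^u_t\leq\eta_t+\omega_t$, where $\omega_t\geq0$ and $E\omega_t(x)\leq u^2/2$ for all $x$.
\item[(ii)] For all $s,t\geq0$ we have $\rho(s+t)\leq(1+\rho(s)/u)\,\rho_u(t)$.
\end{itemize}
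\end{Lemma}
{\em Proof.}
(i) At each site occupied by the Poisson configuration, identify one of its particles with a particle of $\eta_0$. Let $\omega_t(x)$ count the other Poisson particles that are at $x$ at time $t$. Their density is $u-1+e^{-u}\leq u^2/2$.

(ii) At time $s$ add an independent Poisson($u$) configuration, which can only increase later block counts. At time $s+t$, the blocks at $o$ that contain a new particle have mean number $\rho_u(t)$. Each other block contains an old block that has merged with no new particle. By consistency,
\[
\rho(s+t)\leq\rho_u(t)+\rho(s)\sum_xS(x),
\]
where $S(x)$ is the probability that one particle, added at $x$ to the Poisson configuration alone, is a singleton at $o$ after time $t$. By the Mecke formula, $u\sum_xS(x)$ is the mean number of singletons at $o$ in the Poisson system. This is at most $\rho_u(t)$.
\endpf

These two lemmas already give a bound valid for every kernel. The iteration over scales goes back to \cite{BG}, and bounds of this order for instant coalescence and symmetric kernels appear in \cite{HLYZ}. The first step of the proof is a version for means of \cite[Theorem 12]{LS}; compare the differential equation in \cite{BBL}.

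\begin{Proposition}\label{Prough}
If $T<\infty$, then $\rho(T+23t)\leq12/R(t)$ for all $t>0$. Consequently,
\begin{equation}\label{Erough}
\rho(t)\leq288\,G(t)/t\qquad\mbox{for }t\geq24T.
\end{equation}
\end{Proposition}
{\em Proof.}
We first show that $\rho(T)\leq2$. By monotone convergence we may assume $2<n<\infty$. Let $\gamma(\cdot)$ interpolate $\gamma_0=\gamma_1=0,\gamma_2,\ldots$ linearly. It is convex and nondecreasing, since $\gamma_{b+1}-2\gamma_b+\gamma_{b-1}=\int(1-x)^{b-1}d\la(x)$. For finitely many particles the forward equation gives
\[
E\eta_t(o)+\int_0^t\sum_zE\gamma(\eta_s(z))\,p_{t-s}(z,o)\,ds=\sum_x\eta_0(x)p_t(x,o).
\]
By monotone convergence, $\rho(t)+\int_0^tE\gamma(\eta_s(o))\,ds=n$. Jensen's inequality yields $\rho'\leq-\gamma(\rho)$ almost everywhere. Hence $\rho$ reaches $2$ by time $\int_2^ndx/\gamma(x)\leq T$.

We may now assume $R(t)\geq1$. If $R(h)\geq1$ and $u=1/(2R(h))$, then Lemma \ref{Lstep}, with $m_0(s)=u^2$, gives $\rho_u(h)/u\leq1-\frac14+\frac16=\frac{11}{12}$. By Lemma \ref{Lcomp}(ii),
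\[
\rho(s+h)\leq\frac{11}{12}\Big(\rho(s)+\frac1{2R(h)}\Big).
\]
Let $\beta=23/22$, and choose $J\geq 0$ with $\beta^J\leq R(t)<\beta^{J+1}$. For $0\leq j\leq J$ define $h_j$ by $R(h_j)=\beta^j$. Concavity gives $h_j\leq\beta^{j-J}t$, so $\sum_jh_j\leq23t$. The numbers $y_j=\beta^j\rho(T+h_0+\cdots+h_{j-1})$ satisfy $y_0\leq2$ and $y_{j+1}\leq\frac{23}{24}(y_j+\frac12)$. Thus $y_{J+1}\leq12$, which proves the first claim. Applying it at $t/24$ and using Lemma \ref{LG}(ii) gives (\ref{Erough}).
\endpf

To find the constant in front of $G(t)/t$, we need to replace $m_t(s)$ by $\rho_u(t)^2$ in Lemma \ref{Lstep}. Write $\langle f,\eta\rangle=\sum_xf(x)\eta(x)$.

\begin{Lemma}\label{Lvar}
For every summable $f\geq0$,
\[
\Var\langle f,\eta^u_t\rangle\leq\big(2u+u^2R(t)\big)\|f\|_2^2.
\]
\end{Lemma}
{\em Proof.}
Keep only the particles that start in a fixed finite set of sites, and denote the resulting counts by $\zeta_s$. It is enough to prove the bound for $\zeta_t$. Indeed, as the set grows, the first two moments of $\langle f,\zeta_t\rangle$ increase to those of $\langle f,\eta^u_t\rangle$, which are finite.

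For a finite configuration $\zeta$ let $\Phi_r(\zeta)=E_\zeta\langle f,\zeta_r\rangle$, and let $e_x$ be a single particle at $x$. The difference $D_x\Phi_r(\zeta):=\Phi_r(\zeta+e_x)-\Phi_r(\zeta)$ satisfies
\begin{equation}\label{ED}
D_x\Phi_r(\zeta)=E[f(X_i(r));\ i\mbox{ is a singleton at time }r]\in[0,p_rf(x)],
\end{equation}
where $i$ is the added particle. The Poincar\'e inequality \cite[Theorem 18.7]{LP} says that $\Var\,\Phi\leq u\sum_xE(D_x\Phi)^2$ for a square integrable function $\Phi$ of independent Poisson($u$) variables. Therefore
\begin{equation}\label{Ev1}
\Var\,\Phi_t(\zeta_0)\leq u\|p_tf\|_2^2\leq u\|f\|_2^2.
\end{equation}

Given $\zeta_0$, the process $W_s=\Phi_{t-s}(\zeta_s)$, $s\leq t$, is a bounded martingale of finite variation that ends at $\langle f,\zeta_t\rangle$. Its conditional variance is the conditional mean of $\sum_{s\leq t}(\Delta W_s)^2$. We treat the two kinds of jumps separately.

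If $k$ blocks merge at site $z$ at time $s$, then $|\Delta W_s|\leq(k-1)p_{t-s}f(z)$ by (\ref{ED}). Also
\[
\sum_{k=2}^b\binom bk(k-1)^2\lambda_{b,k}\leq\sum_{k=2}^b\binom bkk(k-1)\lambda_{b,k}=\lambda b(b-1).
\]
Averaging over $\zeta_0$ as well, we get from (\ref{Epair}) that
\begin{equation}\label{Ev2}
E\sum_{\rm mergers}(\Delta W_s)^2\leq\int_0^tu^2\alpha(s)\|p_{t-s}f\|_2^2\,ds\leq u^2R(t)\|f\|_2^2.
\end{equation}

For the migrations, fix $\zeta_0$ again, and let $({\cal F}_s)$ be the filtration of the labeled partition. For each nonempty set $B$ of particles define the martingale
\[
W_s^B:=E\big[f(X_{\min B}(t))\,1_{\{B\text{ is a block at time }t\}}\,\big|\,{\cal F}_s\big].
\]
If $B$ is a block located at $x$ at time $s$, then $W^B_s=D_x\Phi_{t-s}(\zeta_s-e_x)$ by (\ref{ED}). Suppose this block jumps from $x$ to $y$ at time $s$, and let $\zeta'$ be the configuration of the other blocks. Then
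\[
\Delta W_s=D_y\Phi_{t-s}(\zeta')-D_x\Phi_{t-s}(\zeta')=\Delta W_s^B.
\]
Each migration jump of $W$ is thus a jump of one of the $W^B$. Given $\zeta_0$, the sum of all squared jumps of $W^B$ has mean at most that of $(W^B_t)^2$. Since $\sum_B(W_t^B)^2=\langle f^2,\zeta_t\rangle$, we obtain
\begin{equation}\label{Ev3}
E\sum_{\rm migrations}(\Delta W_s)^2\leq E\langle f^2,\zeta_t\rangle\leq u\|f\|_2^2.
\end{equation}
Adding (\ref{Ev1}), (\ref{Ev2}) and (\ref{Ev3}) proves the lemma.
\endpf

\section{Uniform asymptotics of the density}
\label{UNI}

In this section $C$ denotes an absolute constant whose value may change from line to line. Recall that $\eps(t)=\delta(t)+T/t$.

\begin{Theorem}\label{Tmain}
There are absolute constants $\eps_0>0$ and $C<\infty$ such that, for all $V$, $p$, $\la$, $n$ and $t$ with $\eps(t)<\eps_0$,
\begin{equation}\label{Emain}
\left|\frac{t\rho(t)}{2G(t)}-1\right|\leq C\eps(t)^{1/28}.
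\end{equation}
Moreover, for every finite nonempty $A\subset V$,
\begin{equation}\label{ELLN}
E\left|\frac{t\,\eta_t(A)}{2G(t)|A|}-1\right|\leq C\Big(\eps(t)+\frac t{G(t)|A|}\Big)^{1/28},
\end{equation}
and if $V$ is finite, then
\begin{equation}\label{ELLNV}
E\left|\frac{t\,\#\Pi(t)}{2G(t)|V|}-1\right|\leq C\eps(t)^{1/28}.
\end{equation}
\end{Theorem}

We first treat Poisson configurations whose density is comparable to $G(t)/t$. The idea of closing an approximate rate equation by a variance estimate is due to van den Berg and Kesten \cite{BK00}. Here the equation is needed on one time scale only.

\begin{Proposition}\label{Pode}
Let $\eps(t)\leq\eps\leq1/4$, $M\geq1$ and $u=MG(t)/t$. Then for $0\leq r\leq1$,
\[
\left|\frac t{G(t)}\,\rho_u(rt)-\frac{2M}{2+Mr}\right|\leq CM^3\eps^{1/4}.
\]
\end{Proposition}
{\em Proof.}
Write $G=G(t)$, $y(r)=t\rho_u(rt)/G$ and $w(r)=2M/(2+Mr)$. Both $y$ and $w$ start at $M$, are nonincreasing, and stay in $[0,M]$. Let $\sigma=\eps^{1/4}$ and $h=\sigma t$. We may assume $\sigma M\leq1$, since otherwise the claim is trivial. As $2\eps\leq\sigma\leq1$, Lemma \ref{LG} gives
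\begin{equation}\label{Efacts}
\sigma\leq\frac{GR(h)}t\leq\sigma+2\eps\leq2\sigma,\qquad uR(t)\leq2M,\qquad u\leq8M\eps.
\end{equation}

Fix $r\leq1$ and $0<s\leq h$. With $f=p_s(\cdot,o)$ we have $\|f\|_2^2=q_s$ and
\[
m_{rt}(s)-\rho_u(rt)^2=\Var\langle f,\eta^u_{rt}\rangle-\rho_u(rt)q_s.
\]
By Lemma \ref{Lvar}, this is at most $4Muq_s$ in absolute value. It is also at most $u^2$ in absolute value. So Lemma \ref{LG}(i) gives
\[
|m_{rt}(s)-\rho_u(rt)^2|\leq u^2\varphi(s),\qquad\varphi(s):=\min\{1,8\eps t^2/s^2\}.
\]
Here $\int_0^\infty\varphi(s)\,ds=2t\sqrt{8\eps}\leq6t\sigma^2$. Since $\varphi(s)$ is nonincreasing and $\alpha(h-s)$ is nondecreasing in $s$, Chebyshev's integral inequality yields
\[
\int_0^h\alpha(h-s)\varphi(s)\,ds\leq\frac{R(h)}h\int_0^h\varphi(s)\,ds\leq\frac{12t\sigma^2}G.
\]
Now apply Lemma \ref{Lstep} at time $rt$, multiply by $t/G$, and use (\ref{Efacts}). The result is
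\begin{align*}
\Big|y(r+\sigma)-y(r)+\frac\sigma2y(r)^2\Big|&\leq6M^2\sigma^2+M^2\eps+M^3(2\sigma^2+3\eps\sigma)\\
&\leq12M^3\sigma^2.
\end{align*}
The three errors come from replacing $m_{rt}(s)$ by $\rho_u(rt)^2$, from replacing $R(h)$ by $h/G$, and from the triples.

Since $w'=-w^2/2$ and $|w''|\leq M^3/2$, the function $w$ obeys the same inequality. The map $x\mapsto x-\sigma x^2/2$ is $1$-Lipschitz on $[0,M]$. Hence $|y(j\sigma)-w(j\sigma)|\leq24jM^3\sigma^2$ for all integers $0\leq j\leq1+1/\sigma$. The claim for other $r$ follows from the monotonicity of $y$ and the bound $|w'|\leq M^2/2$.
\endpf

{\em Proof of Theorem \ref{Tmain}.}
Take $\eps_0=48^{-28}$, and let $\eps\in[\eps(t),\eps_0]$. Put $G=G(t)$, $\beta=\eps^{1/28}$, $M=\beta^{-2}$ and $u=MG/t$. Then $M^3\eps^{1/4}=\beta$, so Proposition \ref{Pode} and (\ref{Efacts}) give
\begin{equation}\label{Elow}
\left|\frac{t\rho_u(t)}{2G}-1\right|\leq C\beta,\qquad\frac t{2G}\cdot\frac{u^2}2\leq2M^2\eps\leq2\beta.
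\end{equation}
By Lemma \ref{Lcomp}(i), $t\rho(t)/(2G)\geq1-C\beta$.

For the upper bound let $s=T+23\beta t$, so that $s\leq24\beta t\leq t/2$. By Proposition \ref{Prough} and Lemma \ref{LG}(ii), $\rho(s)\leq12G/(\beta t)=12\beta u$. Lemma \ref{Lcomp}(ii) and Proposition \ref{Pode} now give
\[
\frac{t\rho(t)}{2G}\leq(1+12\beta)\,\frac{t\rho_u(t-s)}{2G}\leq(1+12\beta)\Big(\frac1{1-24\beta}+C\beta\Big)\leq1+C\beta.
\]
Choosing $\eps=\eps(t)$ proves (\ref{Emain}).

For (\ref{ELLN}) choose instead $\eps=\eps(t)+t/(G|A|)$. If this exceeds $\eps_0$, the claim follows from (\ref{Emain}) by enlarging $C$. Otherwise, let $Y$, $Z$ and $Z'$ be $\eta_t(A)$, $\eta^u_t(A)$ and $\omega_t(A)$, each multiplied by $t/(2G|A|)$. In the coupling of Lemma \ref{Lcomp}(i) we have $Y\geq Z-Z'$. By (\ref{Elow}), $|EZ-1|+EZ'\leq C\beta$. Lemma \ref{Lvar} with $f=1_A$ gives
\[
\Var Z\leq M^2t/(G|A|)\leq M^2\eps\leq\beta^2.
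\]
Hence $E(1-Y)^+\leq C\beta$, and
\[
E|Y-1|=E(Y-1)+2E(1-Y)^+\leq C\beta.
\]
Finally, (\ref{ELLNV}) is the case $A=V$, by Lemma \ref{LG}(i).
\endpf

{\em Remark.}
Theorem \ref{Tmain} also holds for instantly coalescing walks started with one particle per site, if we set $1/\lambda=T=0$ in (\ref{EG}). To see this, take $n=1$, let $\la$ be a mass $\lambda$ at $0$, and let $\lambda\to\infty$. With finitely many particles, the probability that each meeting before time $t$ ends in a merger before the next jump, and before $t$, tends to one. So the law of $\eta_t$ converges to its law under instant coalescence. The particles starting outside a finite set $B$ add at most $\sum_{x\notin B}\sum_{y\in A}p_t(x,y)$ to $E\eta_t(A)$, uniformly in $\lambda$. The estimates therefore pass to the limit.
\endrem

The hypothesis on $\delta$ cannot be weakened if the formula is to hold over a whole time scale.

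\begin{Corollary}\label{Ciff}
Consider models and times $t_N$, indexed by $N$, with $T_N/t_N\to0$. Then $\delta_N(t_N)\to0$ if and only if
\begin{equation}\label{Eiff}
\rho_N(rt_N)\sim\frac{2G_N(t_N)}{rt_N}\qquad\mbox{for every }r\in(0,1].
\end{equation}
\end{Corollary}
{\em Proof.}
Let $f_N(r)=G_N(rt_N)/G_N(t_N)$, a nondecreasing function bounded by $1$ on $(0,1]$. If $\delta_N(t_N)\to0$, then (\ref{Edelta}) shows that $f_N\to1$ pointwise, and then that $\delta_N(rt_N)\to0$ for each $r$. So (\ref{Emain}) gives (\ref{Eiff}).

Conversely, assume (\ref{Eiff}). By Helly's theorem, every subsequence has a further subsequence along which $f_N$ converges pointwise, to $f$ say. By (\ref{Erough}), $f\geq1/144$. Hence
\[
\lim_N\delta_N(rt_N)=1-\int_0^1\frac{f(rs)}{f(r)}\,ds
\]
tends to $0$ as $r\downarrow0$. Comparing (\ref{Emain}) at time $rt_N$ with (\ref{Eiff}) shows that $f(0+)=1$. Thus $f\equiv1$, and $\delta_N(t_N)\to0$.
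\endpf

For a fixed model, (\ref{Edelta}) shows that $\delta(t)\to0$ as $t\to\infty$ exactly when $G$ is slowly varying. This gives the following statement.

\begin{Corollary}\label{Cinf}
If $T<\infty$ and $G$ is slowly varying at infinity, then $\rho(t)\sim2G(t)/t$ as $t\to\infty$. This includes instant coalescence.
\end{Corollary}

\noindent{\bf Example.}
Corollary \ref{Cinf} applies to simple random walk on any infinite, connected, locally finite transitive graph of superlinear growth, unimodular or not. If the graph is transient, $G$ is bounded. If it is recurrent, then it has quadratic growth and $q_t=O(1/t)$, see \cite[Sections 5 and 14]{W}, so that $\delta(t)=O(1/G(t))\to0$. Linear growth must be excluded: for instant coalescence on $\bZ$ one has $\rho(t)\sim(\pi t)^{-1/2}\sim G(t)/t$, see \cite{BG}.
\endrem

\noindent{\bf Example.}
Take a step distribution whose support generates $\bZ$, and whose two-sided tail varies regularly with index $-\beta$, where $0<\beta\leq1$. By the local limit theorem for the symmetrized walk, $q$ varies regularly with index $-1/\beta$. So $G$ varies slowly, and Corollary \ref{Cinf} applies. Yu \cite{Yu} obtained this density for symmetric steps, with an extra condition in the recurrent case, and left the removal of both assumptions open. Our result removes them for the leading term of the density. It does not address the higher correlation functions studied there.
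\endrem

\section{Asymptotics on large graphs and tori}
\label{ASY}

From now on $v:=|V|$ is finite and $p$ is irreducible. Define
\[
\chi(t):=vq_t-1=\sum_{x,y}\big(p_t(x,y)-1/v\big)^2,\qquad\theta:=\frac v\lambda+\int_0^\infty\chi(s)\,ds.
\]
The function $\chi$ is nonincreasing. Submultiplicativity of the Hilbert--Schmidt norm gives $\chi(s+t)\leq\chi(s)\chi(t)$. We also have
\begin{equation}\label{EvG}
vG(t)=\theta+t-\int_t^\infty\chi(s)\,ds.
\end{equation}
The coalescence time $\tau$ of two independent uniform particles has density $\alpha/v$, by Lemma \ref{Lfew}(iii). Taking Laplace transforms in (\ref{Erenew}), we get
\begin{equation}\label{ELap}
Ee^{-z\tau}=\Big(1+z\Big[\frac v\lambda+\int_0^\infty e^{-zs}\chi(s)\,ds\Big]\Big)^{-1},\qquad z>0.
\end{equation}
In particular $\theta=E\tau$.

For symmetric $p$, let $\trel$ be the inverse of the spectral gap of $I-p$. Aldous and Fill \cite[Chapter 14]{AF} proposed $\trel\ll\theta$ as the condition for mean field coalescence. We can now show that it suffices at intermediate times.

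\begin{Corollary}\label{Crev}
Let $p$ be symmetric, and put $\beta=t/\theta+(\trel+T)/t$. If $\beta<\eps_0/2$, then, with an absolute constant $C$,
\[
E\left|\frac{t\,\#\Pi(t)}{2\theta}-1\right|\leq C\beta^{1/28}.
\]
This includes instant coalescence.
\end{Corollary}
{\em Proof.}
We have $\chi(s)=\sum_ie^{-2\mu_is}$, where the $\mu_i\geq1/\trel$ are the nonzero eigenvalues of $I-p$. So $\int_0^\infty s\chi(s)\,ds\leq\trel\theta/2$, and $\int_t^\infty\chi(s)\,ds\leq\trel\theta/(2t)$. By (\ref{EvG}), $|vG(t)/\theta-1|\leq\beta$. By (\ref{Edelta}),
\[
\delta(t)\leq\frac{t^2+\trel\theta}{2t\,vG(t)}\leq\beta.
\]
Thus $\eps(t)\leq2\beta$, and (\ref{ELLNV}) applies.
\endpf

Now consider a sequence of models indexed by $N$, with $v\to\infty$. All of $V$, $p$, $\la$ and $n$ may depend on $N$, and we often omit the index. Let $\Pi^N_k$ be the partition process of $k$ particles started at independent uniform sites. Let $K$ be the Kingman coalescent started from infinitely many singletons, and $K_k$ its restriction to $k$ of them. Put
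\[
\tau_j^N:=\inf\{t:\#\Pi^N(t)\leq j\},\qquad\tau_j:=\inf\{t:\#K(t)\leq j\}.
\]
Convergence of processes is meant in the Skorokhod topology.

\begin{Theorem}\label{TKing}
\begin{itemize}
\item[(i)] We have $(\Pi_k^N(\theta t))_{t\geq0}\Rightarrow(K_k(t))_{t\geq0}$ for every $k$ if and only if
\begin{equation}\label{Emix}
\chi(a\theta)\to0\qquad\mbox{for every }a>0.
\end{equation}
\item[(ii)] If (\ref{Emix}) holds and $T/\theta\to0$, then for every $a>0$,
\[
(\#\Pi^N(\theta t))_{t\geq a}\Rightarrow(\#K(t))_{t\geq a}.
\]
Moreover, $(\tau^N_j/\theta)_{j\geq1}\Rightarrow(\tau_j)_{j\geq1}$ in the product topology.
\end{itemize}
\end{Theorem}

{\em Remark.}
For instant coalescence and reversible transitive kernels, Oliveira \cite{O} proved the convergence of each $\tau^N_j/\theta$ when the mixing time is $o(\theta)$. Like his proof and that of Cox \cite{C89}, the proof of (i) uses mixing to forget the positions of the blocks.
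\endrem

{\em Proof.}
(i) By (\ref{ELap}), $\tau/\theta$ converges to a standard exponential variable if and only if
\[
\int_0^\infty(1-e^{-zr})\chi(r\theta)\,dr\to0\qquad\mbox{for every }z>0.
\]
As $\chi$ is nonincreasing, this implies (\ref{Emix}). Conversely, since $\int_0^\infty\chi(r\theta)\,dr\leq1$, the integral is at most $za+a\sum_{j\geq1}\chi(a\theta)^j$ for any $a>0$. So (\ref{Emix}) is equivalent to convergence for $k=2$, that is, to $F(r\theta)\to1-e^{-r}$ for all $r\geq 0$.

Assume (\ref{Emix}) and fix $k$. Choose $b=b_N=o(\theta)$ with $\chi(b)\to0$; then $F(b)\to0$. Fix $\sigma\in(0,1)$ and let $t_j=j\sigma\theta$. By concavity of $F$, a merger occurs in $[t_j,t_j+b]$ with probability at most $\binom k2F(b)\to0$. Until a merger occurs the blocks move as independent walks, and after time $b$ each such walk is within $\chi(b)^{1/2}$ of uniform in total variation. So, at a cost $o(1)$ in total variation, we may replace the state at time $t_j+b$ by the partition $\Pi^N_k(t_j)$ with independent uniform positions, independent of the history up to $t_j$.

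Apply Lemma \ref{Lfew}(iii) to the remaining time $\sigma\theta-b$. Each transition consisting of one binary merger has probability $\sigma+O(\sigma^2)+o(1)$. All other changes together have probability $O(\sigma^2)+o(1)$. The implied constants depend only on $k$, and the same estimates hold for $K_k$ over a time $\sigma$. Hence, for fixed $S$, the laws of $(\Pi^N_k(t_j))_{j\leq S/\sigma}$ and $(K_k(j\sigma))_{j\leq S/\sigma}$ differ by $O(S\sigma)+o(1)$ in total variation.

For large $S$ and small $\sigma$, with probability close to one, the second sequence ends with a single block and loses at most one block per step. A sequence with these properties determines all partitions visited by the underlying process, and its rescaled jump times up to $\sigma$. Let $N\to\infty$, then $\sigma\to0$, and then $S\to\infty$. We find that the visited partitions and the jump times converge jointly, which proves (i).

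(ii) Let $0<c<a$ and $M>0$. By (\ref{Erough}) and (\ref{EvG}), $v\rho(c\theta)\leq288(1+c)/c$ for large $N$. A Poisson configuration with $u=M/v$ consists of a Poisson($M$) number of uniform particles. So (i) and dominated convergence give $\limsup_Nv\rho_u((a-c)\theta)\leq E\#K(a-c)$. By Lemma \ref{Lcomp}(ii),
\[
\limsup_NE\#\Pi^N(a\theta)\leq\Big(1+\frac{288(1+c)}{cM}\Big)E\#K(a-c).
\]
The function $E\#K(\cdot)$ is finite and continuous on $(0,\infty)$. Letting $M\to\infty$ and then $c\to0$, we bound the left side by $E\#K(a)$.

Since $v\to\infty$, $k$ uniform sites are distinct with probability tending to one. On this event we can realize $\Pi^N_k$ as a restriction of $\Pi^N$. Markov's inequality then gives
\[
\limsup_NP[\#\Pi^N(a\theta)\neq\#\Pi^N_k(a\theta)]\leq E\#K(a)-E\#K_k(a),
\]
and the right side tends to $0$ as $k\to\infty$. If the two counts agree at time $a\theta$, then every block contains a sampled particle, so they agree at all later times. The same holds for $K$ and $K_k$. The first claim now follows from (i).

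If in addition the common count at time $a\theta$ exceeds $j$, then $\tau^N_1,\ldots,\tau^N_j$ are also the corresponding hitting times of $\#\Pi_k^N$. As $P[\#K_k(a)>j]\to1$ when $k\to\infty$ and then $a\to0$, the second claim follows too.
\endpf

{\em Remark.}
Convexity gives $\gamma_b\geq\lambda(b-1)$, so $T\leq(1+\log n)/\lambda$. Since $\lambda\theta\geq v$, the condition $T/\theta\to0$ holds for every $\la$ provided that $\log n=o(v)$. This covers coalescents that do not come down from infinity.
\endrem

We finish with the torus $\bT^N=[-N,N]^d\cap\bZ^d$, of volume $v=(2N+1)^d$. Let $\tilde p$ be any probability distribution whose support generates the group $\bZ^d$, and let $p$ be the walk with these steps modulo $2N+1$. Fix $\la$ and $n$ with $T<\infty$. Put $\psi(\xi)=\sum_x\tilde p(x)(1-\cos(\xi\cdot x))$. Constants may now depend on $d$, $\tilde p$, $\la$ and $n$.

Each unit vector is an integer combination of points in the support of $\tilde p$. Therefore $\psi(\xi)\geq c|\xi|^2$ on $[-\pi,\pi]^d$. Parseval's identity and comparison with a Gaussian sum give
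\begin{equation}\label{Efourier}
q_s=\frac1v\sum_{j\in\bT^N}e^{-2s\psi(2\pi j/(2N+1))},\qquad\frac{\chi(s)}v\leq C\min\{1,s^{-d/2}\}\,e^{-cs/N^2}.
\end{equation}
For $d\geq3$ define $\kappa$ by
\[
\frac1\kappa:=\frac1\lambda+\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\xi}{2\psi(\xi)}.
\]
For symmetric $\tilde p$ this is the constant of \cite{LS}.

\begin{Theorem}\label{Ttori}
Let $d\geq3$. Then $(\#\Pi^N(tv))_{t\geq a}\Rightarrow(\#K(\kappa t))_{t\geq a}$ for every $a>0$. Moreover, the processes $\#\Pi^N$ and $\#K$ can be realized on one probability space in such a way that, for every sequence $1\leq k_N=o(v)$,
\begin{equation}\label{Euniform}
\max_{1\leq k\leq k_N}\left|\frac{\kappa\,\tau^N_k}{v\,\tau_k}-1\right|\to0\qquad\mbox{in probability.}
\end{equation}
\end{Theorem}
{\em Proof.}
By (\ref{Efourier}), convergence of Riemann sums and dominated convergence, $\theta/v\to1/\kappa$. Also $\chi(a\theta)\leq Cv(av)^{-d/2}\to0$. So Theorem \ref{TKing}(ii) gives the first claim. By Skorokhod's representation theorem, it also gives a coupling in which $\kappa\tau^N_k/v\to\tau_k$ almost surely for each fixed $k$. Recall that $k\tau_k/2\to1$ almost surely. It therefore suffices to show that
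\begin{equation}\label{Etail}
\lim_{k_0\to\infty}\limsup_NP\Big[\max_{k_0\leq k\leq k_N}\Big|\frac{\kappa k\tau^N_k}{2v}-1\Big|>2\beta\Big]\leq\beta
\end{equation}
for every $\beta\in(0,1/4)$.

By (\ref{Edelta}), (\ref{EvG}) and (\ref{Efourier}), for $t\geq1$,
\[
\eps(t)+|G(t)-\theta/v|\leq C\big(t^{-1/2}+t/v\big).
\]
Consider a geometric grid of ratio $1+\beta/4$. The sum of $\eps(t)^{1/28}$ over its points in $[t_0/2,2av]$ is at most $C_\beta(t_0^{-1/56}+a^{1/28})$, uniformly in $N$. Choose $t_0$ large and $a$ small. Then (\ref{ELLNV}), Markov's inequality and a union bound show that, for large $N$ and with probability at least $1-\beta$, we have $|\kappa t\,\#\Pi^N(t)/(2v)-1|\leq\beta/4$ at all these grid points. Since $\#\Pi^N$ is nonincreasing, on this event
\begin{equation}\label{Ewindow}
\left|\frac{\kappa t\,\#\Pi^N(t)}{2v}-1\right|\leq\beta\qquad\mbox{for all }t\in[t_0,av].
\end{equation}

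Let $4/(\kappa a)\leq k\leq k_N$ and $t_\pm=(1\pm2\beta)\,2v/(\kappa k)$. For large $N$ both times lie in $[t_0,av]$, for all such $k$. Then (\ref{Ewindow}) gives $\#\Pi^N(t_+)\leq k<\#\Pi^N(t_-)$, so $t_-\leq\tau^N_k\leq t_+$. This proves (\ref{Etail}).
\endpf

Theorem 19 of \cite{LS} corresponds to bounded $k_N$ in (\ref{Euniform}). One cannot take $k_N=v$ in general, since $\tau^N_v=0$ when $n=1$.

\medskip
\noindent{\bf Example.}
Let $d=2$, and suppose that $\tilde p$ has finite second moments. Put $Q=\sum_xxx^{\top}\tilde p(x)$ and $c_Q=1/(4\pi\sqrt{\det Q})$. Since $2\psi(\xi)\sim\xi\cdot Q\xi$ as $\xi\to0$, the Riemann sum in (\ref{Efourier}) gives $sq_s\to c_Q$ whenever $1\ll s\ll v$. Together with the bound in (\ref{Efourier}), this yields $\theta\sim c_Qv\log v$ and (\ref{Emix}). So Theorem \ref{TKing} extends the Kingman limit for finite samples in \cite{HS} to the whole block count.

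For $1\ll t_N\ll v\log v$, the same estimates give $G(t_N)\sim c_Q\log t_N$ and $\delta(t_N)\leq C(1+t_N/v)/G(t_N)\to0$. Hence, by (\ref{ELLNV}),
\[
\frac{t_N\,\#\Pi^N(t_N)}{v\log t_N}\to\frac1{2\pi\sqrt{\det Q}}\qquad\mbox{in }L^1.
\]
\endrem

\end{document}
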